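\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}{Problem}

\begin{document}

\title{Global Continuation of the Resolvent for Locally Perturbed Periodic Media in the Plane}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

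\begin{abstract}
We consider the analytic continuation of the resolvent of a doubly periodic Schr\"odinger or Helmholtz operator in $\R^2$, which is needed to define the resonances of a local defect. In 1990, G\'erard continued the resolvent into a neighborhood of the spectrum, but his continuation to a prescribed domain stops at an additional closed exceptional set. We first show that this obstruction can be removed in the plane. For arbitrary bounded coefficients and every disc, the resolvent extends to the universal cover of the disc with finitely many points deleted, and its singularities there are of power-logarithmic type. As a consequence, the resolvent of every locally perturbed medium is meromorphic on the same surface. Afterward, we show that the disc cannot be replaced by the whole plane: for generic small smooth potentials on the square lattice, the branch points of all sheets together form a dense subset of $\C$.
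\end{abstract}

\section{Introduction}

A defect in a crystal or in a photonic structure can hold a wave for a long time, even at frequencies at which the surrounding medium carries energy away. Such states are described by resonances, that is, by poles of the resolvent continued through the continuous spectrum. For a homogeneous background, the continuation is read off from the explicit Green's function. For a periodic background on the line, it lives on the Riemann surface of the quasi-momentum (see, e.g., \cite{Fir75}, \cite{Kor11}). In higher dimensions, the Green's function is an integral over the Brillouin zone, and already the existence of its continuation is a difficult question.

The basic work is due to G\'erard \cite{Ger90}, who distinguished a \emph{local} and a \emph{global extension problem}. He solved the local problem: near a real energy, the resolvent extends to the universal cover of a small disc minus finitely many points, the van Hove singularities. For a prescribed open set, his extension between fixed exponentially weighted spaces exists only off an additional closed set $\Sigma_\infty$ of measure zero. This set comes from the boundary of the admissible region of complex quasi-momenta, and it may act as a natural boundary. Later work treats semiclassical regimes or deformations of the Brillouin zone near the real axis (see, e.g., \cite{Klo94}, \cite{DGLLR23}). To our knowledge, it has not been decided in any dimension $d\geq2$ whether the Green's function of a general periodic medium can be continued to the whole of a given domain, apart from isolated points.

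In this paper, we solve the global extension problem in the plane for the equation
\[
 -\Delta u+Vu-\lambda nu=F\quad\text{in }\R^2
\]
with arbitrary bounded periodic coefficients $V$ and $n$. For every disc of spectral parameters, we find a weight for which only finitely many exceptional points remain. The danger is that the contour of integration, while avoiding the moving Fermi curve, is pushed to infinity at a finite value of $\lambda$. We exclude this by enclosing the contour in a compact set whose boundary is transversal to all Fermi curves in question.

In the second part, we study how the exceptional set grows with the disc. A path that visits high energies and then returns can meet singularities which no path in a smaller disc sees. We show that an arbitrarily small change of the potential puts such a singularity at any prescribed point, and we deduce that the branch points are generically dense. Thus there is in general no discrete set off which the resolvent continues to all of $\C$, in contrast to the one-dimensional and the homogeneous case.

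The continuation of integrals by isotopies of cycles goes back to Leray \cite{Ler59} and to Fotiadi, Froissart, Lascoux and Pham \cite{FFLP65}, and it was applied to periodic operators in \cite{Ger90}. The structure of a planar Fermi curve at infinity is known from Krichever \cite{Kri89} and Feldman, Kn\"orrer and Trubowitz \cite{FKT03}. Our Lemma~\ref{lem:wall} is an elementary part of that picture, which we prove with the uniformity we need. A continuation in the quasi-momentum, instead of the energy, was constructed for planar waveguides in \cite{HR14}. The global problem for $d\geq3$ is not treated here.

Section~\ref{sec:ext} contains the formulation and the solution of the extension problem, first for the periodic and then for the locally perturbed medium. In Section~\ref{sec:branch} we prove the density of the branch points.

\section{The Global Extension Problem}\label{sec:ext}

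In this section we write the resolvent as an integral over a cycle of complex quasi-momenta and show that this cycle can be moved inside a fixed compact set.

\subsection{Formulation of the problem}

Let $\Gamma\subset\R^2$ be a lattice with dual lattice $\Gamma^*=\{c:c\cdot\Gamma\subset2\pi\Z\}$. Let $V,n\in L^\infty(\R^2)$ be real and $\Gamma$-periodic, with $n$ bounded below by a positive constant. For $\lambda\in\C_+=\{\Im\lambda>0\}$, the operator
\[
 R(\lambda):=(-\Delta+V-\lambda n)^{-1}:L^2(\R^2)\to H^2(\R^2)
\]
is well defined. The case $n=1$ is the Schr\"odinger equation, and $V=0$ is the Helmholtz equation. We set
\[
 L^2_a:=e^{-a|x|}L^2(\R^2),\qquad \mathcal B_a:=\mathcal L(L^2_a,L^2_{-a}),\qquad U_\rho:=\{|\lambda|<\rho\}.
\]

\begin{problem}
Given $\rho>0$, continue $R$ from $\C_+$ to $U_\rho$, as a multivalued function with values in some $\mathcal B_a$, and describe its singularities.
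\end{problem}

\begin{theorem}\label{thm:main}
There is a constant $C_\Gamma$ with the following property. For every $\rho>0$ there are a finite set $\Sigma_\rho\subset U_\rho$ and a number $0<a\leq C_\Gamma(1+\|V\|_\infty+\rho\|n\|_\infty)$ such that:
\begin{itemize}
\item[(i)] $R$ continues holomorphically, with values in $\mathcal B_a$, along every path in $U_\rho\setminus\Sigma_\rho$ that starts in $\C_+$.
\item[(ii)] The branches obtained at a given point span a finite-dimensional space.
\item[(iii)] Near $\sigma\in\Sigma_\rho$, every branch is a finite sum of terms
\[
 (\lambda-\sigma)^\nu\log^j(\lambda-\sigma)\,R_{\nu,j}(\lambda),\qquad \nu\in\C,\quad j\in\{0,1,2,\dots\},
\]
where $R_{\nu,j}$ is holomorphic at $\sigma$ with values in $\mathcal B_a$.
\end{itemize}
\end{theorem}

In particular, the Green's function continues along every path in $\C$ that avoids the countable set $\bigcup_{\rho\in\mathbb N}\Sigma_\rho$, and every path can be made admissible by finitely many arbitrarily small detours. Hence no sheet has a natural boundary.

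\subsection{Complex quasi-periodic problems}

For $k\in\C^2$, consider the holomorphic family of Fredholm operators of index zero
\[
 L(k,\lambda):=(-\ii\nabla+k)^2+V-\lambda n:H^2(\R^2/\Gamma)\to L^2(\R^2/\Gamma),
\]
where $k^2=k_1^2+k_2^2$. Shifting $k$ by an element of $\Gamma^*$ gives a unitarily equivalent operator. We therefore put $\cX:=\C^2/\Gamma^*\cong(\C\setminus\{0\})^2$ and define the Bloch variety and the Fermi curves by
\[
 Z:=\{(k,\lambda)\in\cX\times\C:L(k,\lambda)\text{ is not invertible}\},\qquad F_\lambda:=\{k:(k,\lambda)\in Z\}.
\]
Near any point, a Schur complement reduces $L$ to a holomorphic square matrix. Its determinant $f$, the \emph{local determinant}, is unique up to a nonvanishing factor. Locally $Z=\{f=0\}$, and $fL^{-1}$ is holomorphic. We call $k$ a \emph{singular point} of $F_\lambda$ if $f=0$ and $\nabla_kf=0$ at $(k,\lambda)$.

For $F\in L^2_a$, the Floquet transform $\mathcal JF(k,x)=\sum_{\gamma\in\Gamma}F(x+\gamma)e^{-\ii k\cdot(x+\gamma)}$ is holomorphic in $|\Im k|<a$. The operator
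\[
 \cK(k,\lambda)F:=e^{\ii k\cdot x}L(k,\lambda)^{-1}\mathcal JF(k,\cdot)
\]
is $\Gamma^*$-periodic in $k$, and it is holomorphic with values in $\mathcal B_a$ for $|\Im k|<a$ and $(k,\lambda)\notin Z$. Let $T:=\R^2/\Gamma^*$. For a compact $2$-cycle $\cC$ in $\{|\Im k|<a\}\setminus F_\lambda$, set
\begin{equation}\label{eq:period}
 R_\cC(\lambda):=\frac1{|T|}\int_\cC\cK(k,\lambda)\dd k_1\wedge\mathrm dk_2 .
\end{equation}
The integrand is a closed form, so only the homology class of $\cC$ matters. For fixed $\cC$, the integral is holomorphic in $\lambda$ as long as $\cC$ misses $F_\lambda$. The Floquet inversion formula (see \cite{Kuc93}) says that $R(\lambda)=R_T(\lambda)$ on $\C_+$.

The proof of Theorem~\ref{thm:main} rests on three lemmas. We fix $\rho$ and put $M:=1+\|V\|_\infty+\rho\|n\|_\infty$.

\begin{lemma}\label{lem:wall}
There are constants $C_1,C_2\geq1$, depending only on $\Gamma$, and a convex domain $\Omega\ni0$ in $\R^2$, bounded by a smooth algebraic curve in $\{C_1M\leq|y|\leq C_2M\}$, such that the compact set
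\[
 K:=\{k\in\cX:\Im k\in\overline\Omega\}
\]
has the following property. For $|\lambda|\leq\rho$, the curve $F_\lambda$ has no singular point on $\partial K$ and meets $\partial K$ transversally.
\end{lemma}

\begin{proof}
With $y^\perp=(-y_2,y_1)$, the factorization $k^2=(k_1+\ii k_2)(k_1-\ii k_2)$ gives
\begin{equation}\label{eq:factor}
 |(\kappa+\ii y)^2|=|\kappa-y^\perp|\,|\kappa+y^\perp|,\qquad\kappa,y\in\R^2 .
\end{equation}
The larger of the two factors is at least $|y|$.

Let $b_1,b_2$ be a basis of $\Gamma^*$, and let $4\delta_0$ be the minimum of $|s_1b_1+s_2b_2|$ over $\max_i|s_i|\geq\frac14$. For positive integers $j$ and $m$, define
\[
 \Omega:=\bigl\{y:2y^\perp=s_1b_1+s_2b_2,\ s_1^{2m}+s_2^{2m}<(j+\tfrac12)^{2m}\bigr\}.
\]
Given $j$, we take $m$ so large that $j+\frac14\leq\max_i|s_i|\leq j+\frac12$ on $\partial\Omega$. Then
\begin{equation}\label{eq:away}
 \dist(2y^\perp,\Gamma^*)\geq4\delta_0\quad\text{for }y\in\partial\Omega,\qquad |c|\geq4\delta_0\quad\text{for }c\in\Gamma^*\setminus\{0\}.
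\end{equation}
For a large constant $C_1$, a suitable $j$ places $\partial\Omega$ in the asserted annulus.

Let $k=\kappa+\ii y\in F_\lambda$ with $y\in\partial\Omega$. In the Fourier basis, $L(k,\lambda)$ is the diagonal matrix with entries $(k+c)^2$, $c\in\Gamma^*$, plus an operator of norm at most $M$. Hence $|(k+c)^2|\leq M$ for some $c$, and we choose the representative $k$ so that $c=0$. By \eqref{eq:factor}, $\kappa$ lies within $M/|y|\leq\delta_0$ of one of the points $\pm y^\perp$. By \eqref{eq:away}, every $\kappa+c$ with $c\neq0$ has distance at least $3\delta_0$ from both points. It follows that
\[
 |(k'+c)^2|\geq\delta_0|y|/2\geq2M\qquad\text{for }c\neq0,\quad|k'-k|<\delta_0 .
\]
The compression of $L(k',\lambda)$ to the modes $c\neq0$ thus has an inverse of norm at most $1/M$. Its Schur complement is a scalar local determinant
\[
 f(k',\lambda)=k'^2+\beta(k',\lambda),\qquad|\beta|\leq2M .
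\]
Cauchy's estimate yields
\[
 \nabla_kf(k,\lambda)=\pm2y^\perp+2\ii y+O(\delta_0+M/\delta_0).
\]
If $C_1$ is large, the real and imaginary parts of this vector are linearly independent. The same then holds for the vector $(-\partial_2f,\partial_1f)$, which spans the complex tangent line of $F_\lambda$. So $\Im$ maps that line onto $\R^2$, and this implies transversality.
\end{proof}

From now on $a:=C_2M+1$.

\begin{lemma}\label{lem:fibration}
There is a finite set $\Sigma_\rho\subset U_\rho$ such that the pairs $(K,K\cap F_\lambda)$ form a topologically locally trivial family over $U_\rho\setminus\Sigma_\rho$.
\end{lemma}

\begin{proof}
The set $Z$ is an analytic hypersurface in a three-dimensional manifold, so its singular locus $Z_{\rm sing}$ has dimension at most one. By \cite{Whi65}, there is a closed discrete set $Z_0\subset Z_{\rm sing}$ such that the complement of $Z$, the regular part $Z_{\rm reg}$, the smooth curve $Z_{\rm sing}\setminus Z_0$ and the points of $Z_0$ form a Whitney stratification. Let $\Sigma_\rho$ be the set of values of $\lambda$ at those points of $K\times U_\rho$ where the restriction of $\lambda$ to the stratum is not a submersion.

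We show that $\Sigma_\rho$ is finite. Otherwise, by compactness, critical points $p_i$ in one stratum converge to a point $p$, with $\lambda(p_i)\neq\lambda(p)$. They cannot lie in $Z_0$. They cannot lie in $Z_{\rm sing}\setminus Z_0$ either, because on each local branch of this curve at $p$ the function $\lambda$ is constant or has no critical point in a punctured neighborhood of $p$. The critical set in $Z_{\rm reg}$ is semianalytic, being given by $\tilde f=0$, $\nabla_k\tilde f=0$, $\partial_\lambda\tilde f\neq0$ for a reduced equation $\tilde f$. The curve selection lemma therefore gives an analytic arc which starts at $p$ and otherwise consists of critical points with $\lambda\neq\lambda(p)$. But $\lambda$ has derivative zero along such an arc, which is a contradiction.

By Lemma~\ref{lem:wall}, the hypersurface $\partial K\times U_\rho$ meets $Z$ only in $Z_{\rm reg}$, and transversally. Intersecting the strata with the interior and with the boundary of $K$ thus gives a Whitney stratification of $K\times U_\rho$. The same lemma shows that $\lambda$ is a submersion on the boundary strata. Hence
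\[
 \lambda:K\times(U_\rho\setminus\Sigma_\rho)\to U_\rho\setminus\Sigma_\rho
\]
is proper and is a submersion on every stratum. Thom's first isotopy lemma \cite[Proposition~11.1]{Mat12} states that such a map is locally trivial by homeomorphisms which preserve the strata.
\end{proof}

The groups $H_\lambda:=H_2(K\setminus F_\lambda;\Z)$ therefore form a local system on $U_\rho\setminus\Sigma_\rho$. They are finitely generated, since the compact semianalytic pair $(K,K\cap F_\lambda)$ can be triangulated. A cycle which represents a class in $H_\lambda$ also represents its parallel transport to nearby parameters. Consequently, if a class $\cC$ is transported along a path, then \eqref{eq:period} is a holomorphic continuation along this path.

\begin{lemma}\label{lem:growth}
Let $\sigma\in\Sigma_\rho$, and let $\cC$ be a locally constant class on a small sector of finite angle with vertex $\sigma$. Then $\|R_\cC(\lambda)\|\leq C|\lambda-\sigma|^{-m}$ on this sector for some $C$ and $m$.
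\end{lemma}

\begin{proof}
We embed $\cX$ real-analytically in a Euclidean space and use standard properties of bounded subanalytic sets (see \cite{DM96}). By Hardt's triviality theorem, a small disc around $\sigma$ splits into finitely many subanalytic cells, over each of which the family $(K,K\cap F_\lambda)$ is subanalytically trivial. We may assume that every open cell lies in one of the four quadrants at $\sigma$.

Over an open cell $O$, a locally constant class is represented by a continuous subanalytic family of cycles $\cC_\lambda$. Their areas are uniformly bounded, as in every bounded subanalytic family. The distance from $\cC_\lambda\times\{\lambda\}$ to $Z$ is a positive continuous subanalytic function on $O$. By the \L ojasiewicz inequality, it is bounded below by a multiple of a power of $\dist(\lambda,\partial O)$. The same inequality, applied to finitely many local determinants, bounds $\|\cK\|$ by a negative power of the distance to $Z$. A slightly enlarged sector involves only finitely many cells and classes. On it we obtain
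\[
 \|R_\cC(\lambda)\|\leq C\dist(\lambda,Y)^{-m},
\]
where $Y$ is the union of the cell boundaries.

The set $Y$ consists of finitely many subanalytic arcs. So for $\eps\leq r$, its $\eps$-neighborhood meets a disc of radius $r$ in a set of area at most $C\eps r$. The mean of $-\log\dist(\cdot,Y)$ over such a disc is therefore at most $C-\log r$. Since $\log\|R_\cC\|$ is subharmonic, the claim follows by averaging over the disc with center $\lambda$ whose radius is a small fixed multiple of $|\lambda-\sigma|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $\lambda\in U_\rho\cap\C_+$, the torus $T$ is a cycle in $K\setminus F_\lambda$. Transporting its class proves (i). Statement (ii) follows because $H_\lambda$ is finitely generated and \eqref{eq:period} is linear in $\cC$.

For (iii), choose a basis $\cC_1,\dots,\cC_l$ of $H_\lambda\otimes\C$ near $\sigma$, and write the monodromy matrix around $\sigma$ as $e^{2\pi\ii\Theta}$. The row vector $(R_{\cC_1},\dots,R_{\cC_l})(\lambda-\sigma)^{-\Theta}$ is single-valued. It grows at most polynomially by Lemma~\ref{lem:growth}, so it is meromorphic at $\sigma$. The Jordan form of $\Theta$ gives the expansion.
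\end{proof}

\subsection{Locally perturbed periodic media}

Let $V_1,n_1\in L^\infty(\R^2)$ be real and compactly supported, with $n+n_1$ bounded below by a positive constant.

\begin{theorem}\label{thm:defect}
With $a$ and $\Sigma_\rho$ as in Theorem~\ref{thm:main}, the operator $(-\Delta+V+V_1-\lambda(n+n_1))^{-1}$ extends from $\C_+$ to a meromorphic $\mathcal B_a$-valued function on the universal cover of $U_\rho\setminus\Sigma_\rho$. The principal parts at its poles have finite rank.
\end{theorem}

\begin{proof}
The identity $(-\Delta+V-\lambda n)R(\lambda)F=F$ persists under continuation. By elliptic regularity, every branch maps $L^2_a$ continuously into $H^2_{\rm loc}$. With $q:=V_1-\lambda n_1$, the operators $qR(\lambda)$ are thus compact on $L^2_a$ and holomorphic on the universal cover.

On the initial sheet over $\C_+$, the operator $1+qR$ is injective. Indeed, if $(1+qR)F=0$, then $RF\in H^2(\R^2)$ solves the homogeneous perturbed equation. Since $\lambda$ is not real, $RF=0$, and so $F=0$. On this sheet the perturbed resolvent equals $R(1+qR)^{-1}$, and the analytic Fredholm theorem completes the proof.
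\end{proof}

The resonances of the defect are therefore defined on all sheets, and the underlying Riemann surface depends only on the periodic background.

\section{The Branch Points}\label{sec:branch}

We call $\sigma$ a \emph{branch point} of $R$ if, for some $\rho>|\sigma|$, one of the branches in Theorem~\ref{thm:main} changes under continuation along a small circle around $\sigma$. In this section $\Gamma=2\pi\Z^2$ and $n=1$. For an absolute constant $\eps_0>0$, which is fixed below, let $\mathcal V$ be the open set of all real $V\in C^\infty(\R^2/\Gamma)$ with
\[
 \sum_{l\in\Z^2}(1+|l|)^2|\hat V(l)|<\eps_0,\qquad V(x)=\sum_{l\in\Z^2}\hat V(l)e^{\ii l\cdot x}.
\]

\begin{theorem}\label{thm:dense}
For all $V$ in a dense $G_\delta$ subset of $\mathcal V$, the branch points of $R$ are dense in $\C$. For these potentials there is no closed discrete set $\Sigma$ such that $R$ continues along all paths in $\C\setminus\Sigma$.
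\end{theorem}

We first give a criterion for a branch point. Then we construct potentials which satisfy it at a prescribed point.

\subsection{Monodromy at a node}

Let $\sigma\in U_\rho$. The singular points of $F_\sigma$ form an analytic set which misses $\partial K$. Its part in $K$ is a compact analytic subset of $(\C\setminus\{0\})^2$, and hence consists of finitely many points $k^1,\dots,k^l$.

We call $k^1$ a \emph{vanishing node} if, in local coordinates $(u,v)$ depending holomorphically on $\lambda$, a local determinant is $uv-g(\lambda)$, where $g$ has a zero of finite order $p\geq1$ at $\sigma$. For $\lambda\neq\sigma$ close to $\sigma$, the \emph{vanishing cell} is the disc
\[
 \cD:=\{(u,v)=\sqrt{g(\lambda)}\,(\zeta,\bar\zeta):|\zeta|\leq1\},\qquad\partial\cD\subset F_\lambda .
\]
Up to sign, its relative homology class does not depend on the coordinates. Let $\tau$ be the tube over $\partial\cD$, the torus formed by small circles around $F_\lambda$ at the points of $\partial\cD$.

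We use the Picard--Lefschetz formula in the following form (see \cite{Ler59}, \cite{Pha11}, \cite{Vas02}). Take sufficiently small disjoint balls $B_j$ around the points $k^j$, and then $\lambda$ sufficiently close to $\sigma$. Outside the balls, the family of curves is trivial over a full neighborhood of $\sigma$. The class $\cC^\sigma$, obtained by transporting $\cC\in H_\lambda$ once around $\sigma$, satisfies
\begin{equation}\label{eq:PL}
 \cC^\sigma=\cC\pm p\,\langle\cC,\cD\rangle\,\tau+\sum_{j\geq2}\cC_j,
\end{equation}
where $\cC_j$ is a cycle in $B_j\setminus F_\lambda$ and $\langle\cdot,\cdot\rangle$ is the intersection number. Moreover, for a $2$-chain $\cD'$ whose boundary lies in the smooth part of $F_\lambda$,
\begin{equation}\label{eq:tube}
 \langle\tau,\cD'\rangle=\pm\,\partial\cD\cdot\partial\cD',
\end{equation}
where the right-hand side is the intersection number on $F_\lambda$.

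The next lemma shows that the terms in \eqref{eq:PL} cannot cancel after integration.

\begin{lemma}\label{lem:node}
If $\lambda$ is sufficiently close to $\sigma$ and $\langle\cC,\cD\rangle\neq0$, then $R_{\cC^\sigma}(\lambda)\neq R_\cC(\lambda)$.
\end{lemma}

\begin{proof}
The functions $e^{\ii k\cdot\gamma}$, $\gamma\in\Gamma$, separate the points of $\cX$. Choose a linear combination $\psi_0$ of them with $\psi_0(k^1)=1$ and $\psi_0(k^j)=0$ for $j\geq2$. Take the balls so small that $|\psi_0-1|<\frac14$ on $B_1$ and $|\psi_0|<\frac14$ on the others. We also require $\overline B_1$ to lie in a polydisc, in the variables $e^{2\pi\ii k_1}$ and $e^{2\pi\ii k_2}$, on which $u$ and $v$ are defined.

Suppose that the integral of $\cK$ over $\cC^\sigma-\cC$ vanishes. Since $(\cK F)(x+\gamma)=e^{\ii k\cdot\gamma}(\cK F)(x)$, the integral of $\psi\cK$ vanishes too, for every trigonometric polynomial $\psi(k)$. By Runge's theorem, there are polynomials in $\psi_0$ which tend uniformly to $1$ on $B_1$ and to $0$ on the other balls. Hence \eqref{eq:PL} gives $\int_\tau\psi\cK\dd k_1\wedge\mathrm dk_2=0$. By Taylor expansion in the polydisc, this extends to $\psi=u^m$ and $\psi=v^m$ for all $m\geq0$.

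Write $\cK\dd k_1\wedge\mathrm dk_2=\mathcal A(u,v)(uv-g)^{-1}\dd u\wedge\mathrm dv$ with $\mathcal A$ holomorphic. Taking the residue in $v$, we find
\[
 \int_{|u|=|g|^{1/2}}u^m\mathcal A(u,g/u)\,\frac{\mathrm du}u=0\qquad\text{for all }m\in\Z .
\]
Thus $\mathcal A$ vanishes on $F_\lambda$ near $\partial\cD$, and $\cK$ is bounded there. Applying $\cK$ to functions supported in one cell, we see that $L(k,\lambda)^{-1}$ is bounded there as well. This is impossible near a point of $F_\lambda$.
\end{proof}

\subsection{A normal form along a Bragg line}

Fix a trigonometric polynomial $V_0\in\mathcal V$ and a point $\lambda_*\in\C$. Let $N$ be a power of $3$, and put
\[
 b=(N,0),\quad c'=(0,N),\quad c''=(N,-N),\qquad\eps=e^{-\sqrt N},\quad\eta=\eps^2/N^2 .
\]
We consider the potentials
\begin{equation}\label{eq:V}
 V=V_0+2\Re\bigl(\eps e^{\ii c'\cdot x}+\eps e^{\ii c''\cdot x}+ze^{\ii b\cdot x}\bigr),\qquad z\in\C,\quad|z-\eta|\leq\eta/2 .
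\end{equation}
They tend to $V_0$ in $C^\infty$ as $N\to\infty$, so they belong to $\mathcal V$ for large $N$. In what follows, $C$ and the constants in $O(\cdot)$ are absolute, $\eps_0$ is sufficiently small, and $N$ is sufficiently large depending on $\eps_0$, $V_0$ and $\lambda_*$.

We introduce variables $s,t,\mu,r$ by
\[
 k=\Bigl(-\frac N2+\frac sN,\;t\Bigr),\qquad\lambda=\frac{N^2}4+\mu,\qquad r=t^2-\mu .
\]
With $\delta=1/20$, we work in the region
\begin{equation}\label{eq:region}
 |s|,|r|<\delta,\qquad t\in S:=\bigl\{|\Re t|<\delta(N^{-1}+|\Im t|),\ |\Im t|<N\bigr\}.
\end{equation}
Derivatives in $t$ are taken at fixed $s$ and $r$.

\begin{lemma}\label{lem:matrix}
In the region \eqref{eq:region}, a local determinant is given by $f=f_1f_2-W_1W_2$, where
\begin{gather}
 f_1=r-s+O(\eps_0),\qquad f_2=r+s+O(\eps_0),\notag\\
 W_1=z-\frac{2\eta}{1-4t^2/N^2}+O(\eps_0\eta),\qquad W_2=\bar z-\frac{2\eta}{1-4t^2/N^2}+O(\eps_0\eta).\label{eq:W}
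\end{gather}
The function $\varphi:=f-(r^2-s^2)$ and its first two $t$-derivatives are $O(\eps_0)$, and $f$ is invariant under $(s,t)\mapsto(-s,-t)$. At points where $W_1\neq0$, the kernel of $L$ has dimension at most one.
\end{lemma}

\begin{proof}
In the Fourier basis, $L$ has the entries $E_c\delta_{c\tilde c}+\hat V(c-\tilde c)$, where
\[
 E_c=m_c+2c_2t+\Bigl(\frac{2c_1}N-1\Bigr)s+\frac{s^2}{N^2}+r,\qquad m_c=\Bigl|c-\frac b2\Bigr|^2-\frac{N^2}4\in\Z .
\]
The equation $m_c=0$ means $(2c_1-N)^2+(2c_2)^2=N^2$. A sum of two squares is divisible by $3$ only if both terms are, and $2c_1-N$ is odd. So the only solutions are $c=0$ and $c=b$.

For all other $c$ we have $|m_c|\geq1$ and $|c-b/2|\leq N/2+|m_c|^{1/2}$. This gives $|c_2|/N\leq2|m_c|$ and $|2c_1/N-1|\leq3|m_c|$. By \eqref{eq:region},
\[
 |E_c-(m_c+2\ii c_2\Im t)|\leq9\delta|m_c|+\delta|2c_2\Im t|\leq\tfrac12|m_c+2\ii c_2\Im t| ,
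\]
and therefore
\begin{equation}\label{eq:Ec}
 |E_c|\geq|m_c|/2\geq1/2\qquad\text{for }c\neq0,b .
\end{equation}

We eliminate these modes by a Neumann series. The Schur complement on the modes $0$ and $b$ is
\[
 \begin{pmatrix}f_1&W_2\\W_1&f_2\end{pmatrix}=\begin{pmatrix}E_0&0\\0&E_b\end{pmatrix}+\text{(sums over walks)}.
\]
Here a walk starts and ends in $\{0,b\}$ and avoids this set in between. If it has the steps $l_1,\dots,l_j$, it contributes $(-1)^{j-1}\prod_i\hat V(l_i)\prod_cE_c^{-1}$, where $c$ runs through its intermediate sites. At each such site, $|\partial_tE_c|=2|c_2|\leq2\prod_i(1+|l_i|)$. By \eqref{eq:Ec}, the sums over walks and their first two $t$-derivatives are bounded by $C\sum_{j\geq1}j^2(2\eps_0)^j\leq C\eps_0$. This proves the statements about $f_1$, $f_2$, $\varphi$ and the kernel.

The substitution $(s,t)\mapsto(-s,-t)$ replaces $k$ by $-k-b$. After relabeling $c\mapsto b-c$, it transposes the matrix of $L$, so it leaves $f$ unchanged.

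It remains to estimate $W_1$, the sum over walks from $0$ to $b$. We call the steps coming from $V_0$ short and the others long. Let $\ell\geq1$ bound the lengths of the short steps. The walks with more than $N/(4\ell)$ steps contribute $O(2^{-N/(4\ell)})=o(\eta)$. Since $|z|\leq\eps^2$, the walks with at least three long steps, or with a step $\pm b$ and another long step, contribute $O(\eps^3)=o(\eta)$.

In each remaining walk, the short steps have total length at most $N/4$. The long steps lie in $N\Z^2$, so their sum is exactly $b$. They consist either of the single step $b$, or of $c'$ and $c''$ in some order. In the second case, the site reached by the first long step is within $N/4$ of $c'$ or $c''$, and it satisfies $m_c\geq N^2/2$. Hence the remaining walks with at least one short step contribute $O(\eps_0(|z|+\eps^2/N^2))=O(\eps_0\eta)$. The walks without short steps give
\[
 z-\eps^2\Bigl(\frac1{E_{c'}}+\frac1{E_{c''}}\Bigr),\qquad E_{c'}=N^2+2Nt+O(1),\quad E_{c''}=N^2-2Nt+O(1).
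\]
This proves the formula for $W_1$. The proof for $W_2$ is the same.
\end{proof}

Since $|1-4t^2/N^2|\geq\frac12$ on $S$, both $W_1$ and $W_2$ are $O(\eta)$. We write $S^2:=\{t^2:t\in S\}$.

\begin{lemma}\label{lem:normal}
For $|s|<\delta/2$, $|r|<\delta/4$ and $t\in S$, one can replace $s$ by a holomorphic coordinate $\xi=s+O(\eps_0)$ such that a local determinant is
\begin{equation}\label{eq:normal}
 \xi^2-P(t^2,\mu),\qquad P(w,\mu):=(A(w)-\mu)^2-G(w).
\end{equation}
The functions $A$ and $G$ are holomorphic on $S^2$ and satisfy
\[
 |A(w)-w|\leq C\eps_0,\qquad|A'(w)-1|\leq\tfrac12,\qquad|G(w)|\leq C\eta^2 .
\]
Moreover, $\xi=0$ whenever $s=t=0$.
\end{lemma}

\begin{proof}
Let $\varphi$ be any bounded holomorphic function on $\{|s|,|r|<\delta\}$ with small supremum norm $\|\varphi\|$. For $|r|<\delta/2$, Weierstrass preparation in the disc $|s|<3\delta/4$ writes $r^2-s^2+\varphi$ as a nonvanishing multiple of $(s-s_0(r))^2-Q(r)$, with $s_0=O(\|\varphi\|)$ and $Q=r^2+O(\|\varphi\|)$. A second preparation, in the disc $|r|<3\delta/8$, gives
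\[
 Q(r)=e(r)\bigl((r+a_0)^2-g_0\bigr),\qquad e=1+O(\|\varphi\|).
\]
Put $\xi:=(s-s_0)/\sqrt e$. The numbers $a_0$ and $g_0$ are given by contour integrals. They are bounded holomorphic functions of $\varphi$ on a fixed ball of $H^\infty$, and they vanish at $\varphi=0$. If the zero set of $r^2-s^2+\varphi$ has a singular point near the origin, then $g_0=0$.

We apply this to $f$ for each $t\in S$. The function $f_1f_2$ is of the same form, and its zero set is singular at the point $f_1=f_2=0$. Comparing the two functions, we get $|g_0(t)|\leq C\sup|W_1W_2|\leq C\eta^2$. The chain rule and Lemma~\ref{lem:matrix} give $|a_0(t)|+|a_0''(t)|\leq C\eps_0$.

By the symmetry of $f$, the functions $a_0$ and $g_0$ are even, and $s_0=0$ for $t=0$. Define $A(t^2):=t^2+a_0(t)$ and $G(t^2):=g_0(t)$. Since $S$ is star-shaped and $a_0'(0)=0$, we have $|A'(t^2)-1|=|a_0'(t)/(2t)|\leq C\eps_0$.
\end{proof}

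Set $\mu_*:=\lambda_*-N^2/4$ and $h:=N^{-3}$. The disc of radius $2$ around $\mu_*$ lies in $S^2$, so there is a point $\omega_*$ with $A(\omega_*)=\mu_*$ and $|\omega_*-\mu_*|\leq C\eps_0$. The set $S^2$ contains the disc $|w|<\delta^2/N^2$. It also contains the part with $|w|<N^2$ of a fixed sector around the negative axis. Hence it contains the $10h$-neighborhood of the segment $[\omega_*,0]$.

Let $\mathcal N$ be the $2h$-neighborhood of this segment. We use $\omega\in\mathcal N$ as a coordinate for the spectral parameter by setting $\mu=A(\omega)$. We have $|A(w)-A(\omega)|\geq|w-\omega|/2$ for $|w-\omega|\leq5h$, and $\eta=o(h)$. Rouch\'e's theorem thus shows that
\begin{equation}\label{eq:roots}
 P(\cdot,\mu)\text{ has exactly two zeros }w_1,w_2\text{ in }\{|w-\omega|\leq5h\},\quad\text{and }|w_i-\omega|<h/2 .
\end{equation}
The points with $|t^2-\omega|\leq5h$ and $|\xi|\leq\delta/8$ lie in the domain of Lemma~\ref{lem:normal}, and $P=O(h^2)$ there. This part of $F_\lambda$ is a double cover of a region in the $t$-plane, branched at $\pm\sqrt{w_1}$ and $\pm\sqrt{w_2}$. We now produce two degenerations of this cover.

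\begin{lemma}\label{lem:two}
The number $z$ in \eqref{eq:V} can be chosen such that the following holds.
\begin{itemize}
\item[(a)] At $\omega=\omega_*$, that is, at $\lambda=\lambda_*$, we have $w_1=w_2\neq0$.
\item[(b)] There is an $\omega_0$ with $|\omega_0|<h/2$ at which $w_1=0\neq w_2$. The corresponding value $\lambda_0$ is real, and $\partial_\mu P(0,A(\omega_0))\neq0$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Fix $\mu=\mu_*$ and a branch of $t=\sqrt{\mu_*+r}$. Then $u:=f_1$ and $v:=f_2$ are holomorphic coordinates in place of $(s,r)$. They cover the set $|u|,|v|\leq\delta/4$ and depend continuously on $z$. By \eqref{eq:W},
\[
 W_1=z-\eta+O(\eps_0\eta),\qquad W_2=\bar z-\eta+O(\eps_0\eta).
\]
The derivatives of these functions in $u$ and $v$ are $O(\eta)$ for $|u|,|v|\leq\delta/8$. Therefore the continuous map sending $(u,v,\alpha,\beta,z)$ to
\[
 \bigl(\alpha W_2,\ \ \beta W_2,\ \ \partial_vW_1+\alpha\beta\,\partial_vW_2,\ \ \partial_uW_1+\alpha\beta\,\partial_uW_2,\ \ z-W_1+\alpha\beta W_2\bigr)
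\]
maps the set $\{|u|,|v|\leq\delta/8,\ |\alpha|,|\beta|\leq\frac12,\ |z-\eta|\leq\eta/2\}$ into itself. By Brouwer's theorem it has a fixed point. There $W_1=\alpha\beta W_2$, so $f=uv-W_1W_2=0$ and
\[
 \partial_uf=W_2(\beta-\partial_uW_1-\alpha\beta\,\partial_uW_2)=0,\qquad
 \partial_vf=W_2(\alpha-\partial_vW_1-\alpha\beta\,\partial_vW_2)=0 .
\]
This singular point of $F_{\lambda_*}$ has $s,r=O(\eps_0)$ and $t\neq0$. By \eqref{eq:normal}, $t^2$ is a double zero of $P(\cdot,\mu_*)$. In particular $|A(t^2)-A(\omega_*)|\leq C\eta$, and hence $|t^2-\omega_*|\leq C\eta$. This proves (a).

(b) For $s=t=0$, the quasi-momentum $k=-b/2$ is real, and $L(k,0)$ is self-adjoint. So the zeros of $f(k,\cdot)$ are real, and the order of each equals the dimension of the kernel of $L$. Since $W_1=z-2\eta+O(\eps_0\eta)\neq0$, they are simple. By \eqref{eq:normal}, the numbers $\mu_\pm=A(0)\pm\sqrt{G(0)}$ are such zeros. They are thus real, and $G(0)\neq0$. We compute
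\[
 \partial_\mu P(0,\mu_\pm)=\pm2\sqrt{G(0)},\qquad\partial_wP(0,\mu_\pm)=\mp2\sqrt{G(0)}\,A'(0)-G'(0).
\]
The second expression is nonzero for at least one sign. For this sign, let $\omega_0$ solve $A(\omega_0)=\mu_\pm$. Then $|\omega_0|\leq C\eta$, and (b) follows.
\end{proof}

\subsection{Density of the branch points}

\begin{proposition}\label{prop:point}
Let $V$ be given by \eqref{eq:V} with $z$ from Lemma~\ref{lem:two}, and let $\rho=N^2$. Then $T$ can be transported along a path in $U_\rho\setminus\Sigma_\rho$, from $\C_+$ to points $\lambda$ arbitrarily close to $\lambda_*$, such that the resulting class $\cC$ satisfies $R_{\cC^{\lambda_*}}(\lambda)\neq R_\cC(\lambda)$. In particular, $\lambda_*$ is a branch point.
\end{proposition}

\begin{proof}
All parameters $\lambda$ with $\omega\in\mathcal N$ lie in $U_\rho$, and all quasi-momenta in \eqref{eq:region} lie in the interior of $K$. For a simple arc in the $t$-plane which joins two branch points of the double cover and avoids the other two, we define the \emph{cell over the arc} as
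\[
 \bigl\{(\xi,t):t\text{ on the arc},\ \xi=\vartheta\sqrt{P(t^2,\mu)},\ -1\leq\vartheta\leq1\bigr\}.
\]
This is a disc with boundary in $F_\lambda$.

\emph{Step 1: two vanishing nodes.} By Lemma~\ref{lem:two}, neither $(w_1-w_2)^2$ nor $w_1w_2$ vanishes identically on $\mathcal N$. Where exactly two branch points $t_1,t_2$ merge, we have $P(t^2,\mu)=e\,(t-t_1)(t-t_2)$ with a nonvanishing function $e$. In the coordinates $u,v=t-\frac12(t_1+t_2)\pm\xi/\sqrt e$, the curve becomes $uv=(t_1-t_2)^2/4$. This is a vanishing node, and its vanishing cell is the cell over $[t_1,t_2]$. We obtain such a node at $\lambda_*$, with the cell $\cD_*$ over $[\sqrt{w_1},\sqrt{w_2}]$, and one at $\lambda_0$, with the cell $\cD_0$ over $[-\sqrt{w_1},\sqrt{w_1}]$. The latter has $p=1$.

\emph{Step 2: the real torus meets $\cD_0$.} By Lemma~\ref{lem:two}(b), near $(-b/2,\lambda_0)$ the set $Z$ is the graph of a function $\lambda(k)$ with a nondegenerate critical point at $-b/2$. This function is real for real $k$. In real-analytic Morse coordinates, it equals $\lambda_0\pm q_1^2\pm q_2^2$. The vanishing cell is then represented by
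\[
 \bigl\{\sqrt{\lambda-\lambda_0}\,(\iota_1\vartheta_1,\iota_2\vartheta_2):\vartheta\in\R^2,\ |\vartheta|\leq1\bigr\},\qquad\iota_1,\iota_2\in\{1,\ii\}.
\]
For $\Im\lambda>0$, it meets $\R^2$ only at the origin, and transversally. Hence $\langle T,\cD_0\rangle=\pm1$.

\emph{Step 3: moving $\cD_*$ to $\lambda_0$.} Choose a path in $\mathcal N$ which avoids $\Sigma_\rho$ and the zeros of $w_1w_2(w_1-w_2)^2$, as follows. It starts near $\omega_*$ and runs in $|\omega|\geq h$ until it reaches $|\omega|=h$. Then it stays in $|\omega|\leq h$ and ends near $\omega_0$, at a parameter $\lambda_1\in\C_+$.

On the first part of the path, the segment $[w_1,w_2]$ avoids $0$ by \eqref{eq:roots}. On the second part, $0$, $w_1$ and $w_2$ are distinct points of the disc $|w|<2h$, and we carry the segment along by an isotopy of this disc which fixes $0$. We obtain a continuous family of simple arcs from $w_1$ to $w_2$ avoiding $0$. Their lifts to the $t$-plane define a continuous family of cells $\cD$ with $\partial\cD\subset F_\lambda$. At the start of the path, $\cD$ represents $\cD_*$.

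\emph{Step 4: a class which meets $\cD$.} At $\lambda_1$, the arcs under $\cD$ and $\cD_0$ have exactly one common endpoint. In general position, this endpoint gives one intersection of $\partial\cD$ with $\partial\cD_0$, and every interior crossing of the arcs gives two. So $\partial\cD_0\cdot\partial\cD$ is odd.

The cell $\cD$ lies in the set $\{|t^2|\leq2h,\ |\xi|\leq\delta/8\}$, in which $\xi=t=0$ is the only singular point of $F_{\lambda_0}$. If $\lambda_1$ is close to $\lambda_0$, small balls around the other singular points therefore miss $\cD$. By Step~2, \eqref{eq:PL} and \eqref{eq:tube},
\[
 \langle T^{\lambda_0},\cD\rangle-\langle T,\cD\rangle=\pm\,\partial\cD_0\cdot\partial\cD\neq0 .
\]
Thus one of the classes $T$ and $T^{\lambda_0}$, which we call $\cC$, satisfies $\langle\cC,\cD\rangle\neq0$.

We transport $\cC$ back along the path of Step~3. The intersection number stays constant, because $\cC$ avoids $F_\lambda$ while $\partial\cD$ remains in $F_\lambda$. Near $\lambda_*$ we get $\langle\cC,\cD_*\rangle\neq0$, and Lemma~\ref{lem:node} completes the proof.
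\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dense}]
For an open disc $D\subset\C$, let $\mathcal O(D)$ be the set of $V\in\mathcal V$ with the following property. The torus $T$ can be transported along some path from $\C_+$ to a point of $D$, and then along some loop in $D$, and the values of \eqref{eq:period} before and after the loop differ. Here a transport is a subdivision of the path into finitely many closed pieces, with one cycle for each piece which avoids $F_\lambda$ along that piece. At each point of subdivision, the two adjacent cycles must be homologous in $\cX\setminus F_\lambda$.

These conditions require the invertibility of $L$ on finitely many compact subsets of $\cX\times\C$, and the inequality of two integrals over such sets. Both are stable under small changes of $V$ in $L^\infty$. So $\mathcal O(D)$ is open. It is also dense in $\mathcal V$, by Proposition~\ref{prop:point} with $\lambda_*\in D$ and the density of the trigonometric polynomials. By Baire's theorem, the intersection of the sets $\mathcal O(D)$ over all discs with rational center and radius is a dense $G_\delta$ subset of $\mathcal V$.

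Let $V\in\mathcal O(D)$, and take $\rho$ so large that $U_\rho$ contains $D$ and the path. After a small deformation, the path and the loop avoid $\Sigma_\rho$. The loop is homotopic in $D\setminus\Sigma_\rho$ to a product of loops around single points of $\Sigma_\rho\cap D$. At least one of them changes the branch to which it is applied. Hence $D$ contains a branch point.

Finally, if $R$ continued along all paths in $\C\setminus\Sigma$ for a closed discrete set $\Sigma$, then every branch point would belong to $\Sigma$. This is impossible when the branch points are dense.
\end{proof}

\begin{remark}
Theorems~\ref{thm:main} and~\ref{thm:dense} are consistent because the path in Proposition~\ref{prop:point} visits the energy $\lambda_0\approx N^2/4$ before it reaches $\lambda_*$. The restriction to the plane enters through Lemma~\ref{lem:wall}. For $d\geq3$, two free Fermi surfaces $(k+c)^2=\lambda$ intersect in an unbounded set, which the boundary of a large compact set cannot avoid. The global extension problem remains open in those dimensions.
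\end{remark}

\end{document}
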